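# A Hierarchy of Nonlinear Models of a Stiffened Plate via Γ-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plate of thickness $\varepsilon$ carrying a blade-like stiffener whose nominal bending stiffness is comparable with that of the plate. The body is three-dimensional and nonlinearly elastic, and its energy is at or below the von Kármán level. Linear elasticity predicts a single limit model for all such blades. We prove that nonlinear elasticity gives four. With increasing slenderness, the blade acts as a classical beam, as a beam with a convex post-buckling law, as a beam with no strength in compression, and as a tension field. For a blade of height $\varepsilon^h$ at the von Kármán level, the transitions occur at $h=5/9$ and $h=5/11$. We prove full Γ-convergence in all four regimes. The second transition point itself is left open.

## 1. Introduction

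Stiffeners are added to plates to increase their bending stiffness and their buckling load. For a given amount of material, beam theory recommends making the stiffener as tall and thin as possible. Engineers know that this advice eventually fails, because the blade itself buckles. Local buckling, sideways tripping and diagonal tension are classical design topics, usually treated with plate theories and assumed buckling modes [15, 16, 17]. The basic question is which model of a stiffened plate follows from three-dimensional elasticity, and when.

Junctions of thin linearly elastic bodies have a large literature; see [8], and [10] for plates with periodic stiffeners. The closest work to ours is that of Picchi Scardaoni and Paroni [13]. They consider a linearly elastic plate with one stiffener, obtain twenty-three candidate limits, and construct recovery sequences for three of them. A linear theory, however, cannot detect buckling.

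In nonlinear elasticity, the hierarchy of plate theories is due to Friesecke, James and Müller [6, 7]. Thin-walled beams without a plate are treated in [5], and a relaxed one-dimensional model of a shallow shell in [12]. Blanchard and Griso [1] study a rod meeting a plate at one point. We know of no derivation by Γ-convergence, from nonlinear elasticity, of a plate with a stiffener attached along its length.

We give such a derivation here. Let the blade have height $a$ and width $b\ll a$, and let $\delta\lesssim\varepsilon$ be the size of the deflection. We assume $a^3b/\varepsilon^3\to\beta\in(0,\infty)$, so that the blade is nominally neither negligible nor rigid in bending. Set

$$\Lambda_\varepsilon:=a^3\delta/b^2 .$$

Theorem 6.4 shows that the Γ-limit is the von Kármán energy of the plate plus $\beta\Psi(k)$. Here $k$ is the deflection along the stiffener, and $\Psi$ is as follows, with $\mathsf E$ the Young modulus.

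| Regime | Condition | For $a=\varepsilon^h$, $\delta=\varepsilon$ | $\Psi(k)$ |
|---|---|---|---|
| I | $\Lambda_\varepsilon\to0$ | $5/9<h<3/4$ | $\frac{\mathsf E}6\int (k'')^2$ |
| II | $\Lambda_\varepsilon\to\Lambda\in(0,\infty)$ | $h=5/9$ | $\Lambda^{-2}\int g(\Lambda k'')$ |
| III | $\Lambda_\varepsilon\to\infty$, $a^2\Lambda_\varepsilon\to0$ | $5/11<h<5/9$ | $\frac{\mathsf E}6\int (k'')_-^2$ |
| IV | $a^2\Lambda_\varepsilon\to\infty$ | $0<h<5/11$ | tension field (6.5) |

The linear analysis [13] assigns the first energy to this whole range. The theorem shows that it is correct exactly when $\Lambda_\varepsilon\to0$.

The function $g$ is convex. It is quadratic precisely up to a critical curvature, and subquadratic beyond it. In regime IV the energy vanishes if and only if $k\ge0$, so it is no longer an integral of a function of the curvature. As an application, we show that such a blade may add nothing to the buckling load, however large $\beta$ is (Corollary 7.2). We do not treat the borderline case $a^2\Lambda_\varepsilon\approx1$, nor stiffeners with $b\gtrsim a$.

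The proofs use the rigidity method of [6, 7] and averages over the overlap region, as in [13]. Cell formulas over all periods go back to [11], and the relaxation of compression by wrinkles to [14, 3]. Our corrugations are those of convex integration [3, 9], with errors removed by integration by parts as in [2]. Three ingredients are specific to the present problem:

- a junction identity tested with Airy functions, which needs no compactness for the blade;
- the correct root condition for a wrinkling blade;
- a Hardy inequality that prevents the curvature from concentrating in regime II.

Sections 2 and 3 fix the notation and the setting. Section 4 deals with scaling and compactness, and Section 5 with the junction. Section 6 contains the limit energies and the main theorem. Section 7 treats minimizers and buckling.

## 2. Notation

We write $\mathbf E\mathbf v$ for the symmetric gradient, $\mathbf A\cdot\mathbf B$ for the Frobenius product, $t_-=\max\{-t,0\}$, and $f^*$ for the convex conjugate of $f$. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\varepsilon$, and $A\approx B$ means $A\lesssim B\lesssim A$. Subsequences are not relabeled, and the index $\varepsilon$ is often omitted.

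Hats refer to the plate and checks to the stiffener. We set $I=(-L,L)$, $\omega=I\times I$ and $D=I\times(0,1)$. In the plane of the stiffener the coordinates are $(x_1,\xi)$, and components carry the indices $1$ and $3$.

We use geometric rigidity in the following form.

**(R)** *If $S$ is a rectangle with sides at least $\tau$ and $\mathbf y\in H^1(S\times(0,\tau);\mathbb R^3)$, there is $\mathbf F\in H^1(S;\mathbb R^{3\times3})$ such that*

$$\int_{S\times(0,\tau)}|\nabla\mathbf y-\mathbf F|^2+\tau^2|\nabla\mathbf F|^2\le C\int_{S\times(0,\tau)}\operatorname{dist}^2(\nabla\mathbf y,SO(3)).$$

This is the construction of [7, Theorem 6]. One applies [6, Theorem 3.1] on boxes of size comparable with $\tau$ and interpolates the resulting rotations. Hence $C$ does not depend on $S$.

## 3. General Setting

The plate, the stiffener and the junction region are

$$\hat\Omega_\varepsilon=\omega\times(0,\varepsilon),\qquad \check\Omega_\varepsilon=I\times(-\tfrac b2,\tfrac b2)\times(0,a),\qquad \Omega_{J\varepsilon}=\hat\Omega_\varepsilon\cap\check\Omega_\varepsilon .$$

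The body is $\Omega_\varepsilon=\hat\Omega_\varepsilon\cup\check\Omega_\varepsilon$. The positive parameters $a,b,\delta$ depend on $\varepsilon\downarrow0$ and satisfy

$$a\to0,\quad \frac\varepsilon a\to0,\quad \frac ba\to0,\quad \frac{a^3b}{\varepsilon^3}\to\beta\in(0,\infty),\quad \frac\delta\varepsilon\to\gamma\in[0,\infty).\tag{3.1}$$

The Borel energy density $W:\mathbb R^{3\times3}\to[0,\infty]$ is frame indifferent, vanishes at $\mathbf I$, is $C^2$ near $\mathbf I$, and satisfies $W\ge c\operatorname{dist}^2(\cdot,SO(3))$. We assume that $Q=D^2W(\mathbf I)$ is isotropic, with Young modulus $\mathsf E$ and Poisson ratio $\nu$. Then $Q(\mathbf A)\ge\mathsf EA_{11}^2$. The minimum of $Q$ over symmetric matrices with a given $2\times2$ diagonal block $\mathbf A$ is

$$Q_2(\mathbf A)=\frac{\mathsf E}{1-\nu^2}\big((1-\nu)|\mathbf A|^2+\nu(\operatorname{tr}\mathbf A)^2\big).$$

It is attained with zero transverse shear and transverse strain $-\frac\nu{1-\nu}\operatorname{tr}\mathbf A$.

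Fix an end shortening $s\in\mathbb R$. A deformation $\mathbf y=\mathbf x+\mathbf u\in H^1(\Omega_\varepsilon;\mathbb R^3)$ is *admissible* if $\mathbf u=-s\varepsilon\delta x_1\mathbf e_1$ on both ends $x_1=\pm L$. Its stored energy is

$$\mathcal W_\varepsilon(\mathbf y)=\frac1{\varepsilon^3\delta^2}\int_{\Omega_\varepsilon}W(\nabla\mathbf y)=\hat{\mathcal W}_\varepsilon(\mathbf y)+\check{\mathcal W}_\varepsilon(\mathbf y),$$

where the two terms come from $\hat\Omega_\varepsilon$ and $\check\Omega_\varepsilon\setminus\Omega_{J\varepsilon}$.

Let $\mathbf R$ be a measurable choice of a rotation nearest to $\nabla\mathbf y$. Then $\mathbf G=\mathbf R^T\nabla\mathbf y-\mathbf I$ is symmetric, $|\mathbf G|=\operatorname{dist}(\nabla\mathbf y,SO(3))$, and $W(\nabla\mathbf y)=W(\mathbf I+\mathbf G)$. The Green strain satisfies the exact identity

$$\mathbf E\mathbf u+\tfrac12\nabla\mathbf u^T\nabla\mathbf u=\mathbf G+\tfrac12\mathbf G^2.\tag{3.2}$$

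We also recall a fact from [6, proof of Theorem 6.1].

**(L)** *If $t_n\to0$, $\mathbf G_n\rightharpoonup\mathbf G_0$ in $L^2$, and $0\le\chi_n\le1$ with $\chi_n\to1$ in measure, then*

$$\liminf t_n^{-2}\int\chi_nW(\mathbf I+t_n\mathbf G_n)\ge\tfrac12\int Q(\mathbf G_0).$$

## 4. The Scaled Problem

For a rectangle $S$, the von Kármán energy is

$$J_\gamma(\mathbf z,v;S)=\int_S\tfrac12Q_2\big(\mathbf E\mathbf z+\tfrac\gamma2\nabla v\otimes\nabla v\big)+\tfrac1{24}Q_2(\nabla^2v).$$

The next lemma is a version of results in [7]. We will apply it both to the plate and to short pieces of the blade.

**Lemma 4.1.** *Let $\tau_n\to0$ and $\delta_n/\tau_n\to\gamma\in[0,\infty)$. Let $\mathbf y_n=\mathbf x+\mathbf u_n$ on $S\times(0,\tau_n)$ and $\mathbf F_n\in H^1(S)$ satisfy*

$$\int\operatorname{dist}^2(\nabla\mathbf y_n,SO(3))+|\nabla\mathbf y_n-\mathbf F_n|^2\lesssim\tau_n^3\delta_n^2,\qquad\|\mathbf F_n-\mathbf I\|_{H^1(S)}\lesssim\delta_n .$$

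*Regard $\hat{\mathbf u}_n=\big(\frac{u_{n1}}{\tau_n\delta_n},\frac{u_{n2}}{\tau_n\delta_n},\frac{u_{n3}}{\delta_n}\big)$ as a function of $x_1,x_2$ and $\zeta=x_3/\tau_n-\frac12$. Along a subsequence, and for suitable $\mathbf r_n=(c_{1n}-c_nx_2,\ c_{2n}+c_nx_1,\ c_{3n})$,*

$$\hat{\mathbf u}_n-\mathbf r_n\rightharpoonup(\mathbf z-\zeta\nabla v,\ v),\qquad(\mathbf F_n-\mathbf I)/\delta_n\rightharpoonup\mathbf A\qquad\text{in }H^1 .$$

*Here $\mathbf z\in H^1(S;\mathbb R^2)$, $v\in H^2(S)$, $\mathbf A$ is skew, $(A_{31},A_{32})=\nabla v$, and $A_{12}$ is constant. If $A_{12}=0$ then, for $\chi_n$ as in* (L),

$$\liminf\tau_n^{-3}\delta_n^{-2}\int\chi_nW(\nabla\mathbf y_n)\ge J_\gamma(\mathbf z,v;S).$$

*Proof.* Norms are taken on the rescaled domain. Every matrix satisfies $|\operatorname{sym}(\mathbf F-\mathbf I)|\lesssim\operatorname{dist}(\mathbf F,SO(3))+|\mathbf F-\mathbf I|^2$. Since $H^1(S)\subset L^4(S)$, we get $\|\mathbf E\mathbf u_n\|_{L^2}\lesssim\tau_n\delta_n$. Also $\nabla\mathbf u_n/\delta_n\to\mathbf A$ strongly in $L^2$, so $\mathbf A$ is skew.

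It follows that $\mathbf E\hat{\mathbf u}_n$ is bounded in $L^2$ and that its third column tends to zero. Korn's inequality gives the stated Kirchhoff–Love limit. No tilt is needed in $\mathbf r_n$, because $\partial_1\hat u_{n3}$ and $\partial_2\hat u_{n3}$ are bounded in $L^2$. These derivatives converge to $A_{31}$ and $A_{32}$. Moreover $\partial_2u_{n1}/\delta_n=-\tau_nc_n+O(\tau_n)$ in $L^2$, so $A_{12}$ is constant.

If $A_{12}=0$, divide (3.2) by $\tau_n\delta_n$. The weak limit of $\mathbf G_n/(\tau_n\delta_n)$ then has in-plane block $\mathbf E\mathbf z+\frac\gamma2\nabla v\otimes\nabla v-\zeta\nabla^2v$. Now apply (L). ∎

For the plate, define $\hat{\mathbf u}_\varepsilon$ as above, with $\tau_n=\varepsilon$ and $\delta_n=\delta$. We write $\mathbf y_\varepsilon\to(\mathbf z,v)$ if $\hat{\mathbf u}_\varepsilon\to(\mathbf z-\zeta\nabla v,v)$ in $L^2$. Set

$$\mathcal A=\{(\mathbf z,v)\in H^1(\omega;\mathbb R^2)\times H^2(\omega):\ \mathbf z=-sx_1\mathbf e_1,\ v=0,\ \nabla v=\mathbf 0\text{ on }x_1=\pm L\},$$

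and $k:=v(\cdot,0)$. In the rest of Sections 4 and 5, $\mathbf y_\varepsilon$ is an admissible sequence with $\sup\mathcal W_\varepsilon(\mathbf y_\varepsilon)<\infty$.

**Lemma 4.2.** *Along a subsequence, $\hat{\mathbf u}_\varepsilon\rightharpoonup(\mathbf z-\zeta\nabla v,v)$ in $H^1$ with $(\mathbf z,v)\in\mathcal A$, and $\liminf\hat{\mathcal W}_\varepsilon\ge J_\gamma(\mathbf z,v;\omega)$. There are fields $\hat{\mathbf F}$ with*

$$\|\hat{\mathbf F}-\mathbf I\|_{H^1(\omega)}\lesssim\delta,\qquad\int_{\hat\Omega_\varepsilon}|\nabla\mathbf y-\hat{\mathbf F}|^2\lesssim\varepsilon^3\delta^2 .$$

*Moreover, every admissible deformation satisfies $\|\hat u_3\|_{L^2}^2\lesssim\mathcal W_\varepsilon(\mathbf y)$.*

*Proof.* Extend $\mathbf u$ to $L<|x_1|<2L$ by its constant boundary values, and apply (R) to the longer plate. On the added parts $\nabla\mathbf y=\mathbf I$. Poincaré's inequality therefore gives $\|\hat{\mathbf F}-\mathbf I\|_{H^1}^2\lesssim\delta^2\mathcal W_\varepsilon(\mathbf y)$, and then the bound on $\hat u_3$.

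Apply Lemma 4.1. On the added parts $\hat{\mathbf u}_\varepsilon=\mp sL\mathbf e_1$ and $\mathbf A=\mathbf 0$. Hence we may take $\mathbf r_n=\mathbf 0$, we have $A_{12}=0$, and the boundary conditions hold. ∎

For the stiffener we use the variables $(x_1,\zeta,\xi)=(x_1,x_2/b,x_3/a)$ in $\check\Omega=I\times(-\frac12,\frac12)\times(0,1)$. Define

$$\mathbf U=\Big(\frac{u_1}{a\delta},\frac{u_3}\delta\Big),\qquad\check{\mathbf G}=\frac{\mathbf G}{a\delta},\qquad\mathbf H=\frac{\nabla\mathbf u}{\sqrt{a\delta}},$$

$$\mathbf m=\frac12\begin{pmatrix}|\mathbf H\mathbf e_1|^2&a\,\mathbf H\mathbf e_1\cdot\mathbf H\mathbf e_3\\ a\,\mathbf H\mathbf e_1\cdot\mathbf H\mathbf e_3&a^2|\mathbf H\mathbf e_3|^2\end{pmatrix}.$$

The matrix $\mathbf m$ is positive semidefinite. The strain $\mathbf E\mathbf U$ is computed in the variables $(x_1,\xi)$.

**Lemma 4.3.** *The fields $\check{\mathbf G}$ are bounded in $L^2(\check\Omega)$, $m_{11}$ is bounded in $L^1(\check\Omega)$, and*

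$$\mathbf E\mathbf U+\mathbf m-\check G_{11}\,\mathbf e_1\otimes\mathbf e_1\to\mathbf 0\quad\text{in }L^1(\check\Omega).\tag{4.1}$$

*If $\check G_{11}\rightharpoonup\bar G$ in $L^2$, then $\liminf\check{\mathcal W}_\varepsilon\ge\beta\frac{\mathsf E}2\int_{\check\Omega}\bar G^2$.*

*Proof.* The first bound follows from $a^3b\approx\varepsilon^3$. By (3.2), the entries $11$, $13$, $33$ of $\mathbf E\mathbf U+\mathbf m$ are those of $\check{\mathbf G}+\frac{a\delta}2\check{\mathbf G}^2$ multiplied by $1$, $a$, $a^2$, respectively. This gives (4.1).

The conditions at the two ends give $\int_{\check\Omega}\partial_1U_1=-2sL\varepsilon/a$. Integrating the entry $11$ of (4.1) then bounds $m_{11}$. The last claim follows from (L). ∎

## 5. The Junction Conditions

### 5.1 The Junction Conditions for Displacements

Let $\mathcal T$ be the set of $\Phi\in C^\infty(\overline D)$ with $\Phi=\partial_\xi\Phi=0$ on $\xi=1$. For such an Airy function, set

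$$\boldsymbol\Sigma_\Phi=\begin{pmatrix}\partial_{\xi\xi}\Phi&-\partial_{1\xi}\Phi\\-\partial_{1\xi}\Phi&\partial_{11}\Phi\end{pmatrix},\qquad\ell(k,\Phi)=-\int_Ik\,\partial_{11}\Phi(x_1,0)\,dx_1 .$$

Let $\chi_\varepsilon(\xi)=\min\{1,a\xi/\varepsilon\}$. Let $j_\varepsilon(x_1)$ be the mean of $\hat u_{\varepsilon1}$ over the cross-section of the junction region.

**Lemma 5.1.** *For every $\Phi\in\mathcal T$,*

$$\int_{\check\Omega}\chi_\varepsilon\,\boldsymbol\Sigma_\Phi\cdot\mathbf E\mathbf U\to\ell(k,\Phi).$$

*Moreover, $j_\varepsilon$ is bounded in $H^{1/2}(I)$.*

*Proof.* In the junction, $\mathbf U=(\frac\varepsilon a\hat u_1,\hat u_3)$. The traces of $\hat{\mathbf u}_\varepsilon$ on the planes $x_2=c$, $|c|<b/2$, differ in $L^2$ by $O(\sqrt b)$ from the trace on $x_2=0$. The latter converges strongly. Thus $\mathbf U-(0,k)\to\mathbf 0$ in mean square over the junction.

The field $\boldsymbol\Sigma_\Phi$ is divergence free and has zero traction on $\xi=1$. At the ends, $\mathbf U=O(\varepsilon/a)$. Integration by parts therefore leaves

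$$-\frac a\varepsilon\int_{\{\xi<\varepsilon/a\}}(\Sigma_{13}U_1+\Sigma_{33}U_3)+o(1),$$

which tends to $\ell(k,\Phi)$.

Finally, $j_\varepsilon$ is an average of traces on lines of the thickness mean of $\hat u_{\varepsilon1}$. That mean is bounded in $H^1(\omega)$. ∎

### 5.2 The Junction Conditions for the Rotation

**Lemma 5.2.** *There are fields $\mathbf B\in H^1(D;\mathbb R^{3\times3})$ with*

$$\|\mathbf H-\mathbf B\|^2_{L^2(\check\Omega)}\lesssim a\delta,\qquad\int_Da^2|\partial_1\mathbf B|^2+|\partial_\xi\mathbf B|^2\lesssim\Lambda_\varepsilon,\qquad\|\mathbf B(\cdot,0)\|_{L^2(I)}^2\lesssim\frac\varepsilon a\Lambda_\varepsilon+o(1).$$

*Consequently $\|\mathbf H\|^2_{L^2}\lesssim\Lambda_\varepsilon+o(1)$. If $\Lambda_\varepsilon$ is bounded, there is $C$ independent of $N\ge2$ such that*

$$\limsup_{\varepsilon\to0}\int_{\check\Omega\cap\{\xi>1/N\}}\xi^{-2}|\mathbf H|^2\le C.\tag{5.1}$$

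*Proof.* Apply (R) to $\check\Omega_\varepsilon$, with thickness $b$, to obtain $\check{\mathbf F}$. Set $\mathbf B=(\check{\mathbf F}-\mathbf I)/\sqrt{a\delta}$. The first two bounds follow by scaling, since $\varepsilon^3\delta/b^3\approx\Lambda_\varepsilon$.

In the junction, both $\hat{\mathbf F}$ and $\check{\mathbf F}$ approximate $\nabla\mathbf y$. Using the trace inequality for $\hat{\mathbf F}$, we find

$$\frac a\varepsilon\int_{I\times(0,\varepsilon/a)}|\mathbf B|^2=\frac1{a\delta\, b\varepsilon}\int_{\Omega_{J\varepsilon}}|\check{\mathbf F}-\mathbf I|^2\lesssim\frac\delta a+\frac{\varepsilon^2\delta}{ab}\lesssim\frac\delta a+a^2\to0 .$$

Together with the bound on $\partial_\xi\mathbf B$, this gives the third estimate. The two consequences follow from the Poincaré and Hardy inequalities in $\xi$, applied to $\mathbf B-\mathbf B(\cdot,0)$. ∎

### 5.3 Different Regimes for the Stiffener

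Lemmata 4.3 and 5.2, with $m_{13}^2\le m_{11}m_{33}$, show which entries of $\mathbf m$ can survive in the limit:

$$\begin{aligned}\Lambda_\varepsilon\to0\ &\Longrightarrow\ \mathbf m\to\mathbf 0\ \text{ in }L^1,\\ a^2\Lambda_\varepsilon\to0\ &\Longrightarrow\ m_{13},\,m_{33}\to0\ \text{ in }L^1.\end{aligned}\tag{5.2}$$

This is the origin of regimes I–IV. Mechanically, $\Lambda_\varepsilon$ compares the strain $a\delta$ with the strain $(b/a)^2$ at which the blade wrinkles with wavelength $a$. The number $a^2\Lambda_\varepsilon$ plays the same role for sideways buckling over a length of order one.

Since $\Lambda_\varepsilon\approx a^9\delta/\varepsilon^6$ and $\delta\lesssim\varepsilon$, we also have

$$\varepsilon^2/a^3\to0\ \text{ in regime II},\qquad\delta/a^2\to0\ \text{ in regime IV}.\tag{5.3}$$

## 6. The Limit Stored Energy

### 6.1 The Post-Buckling Law

Let $S_T=(0,T)\times(0,1)$. A pair $(\mathbf U,w)$ of class $H^1\times H^2$ in the variables $(x_1,\xi)$ is *rooted* if

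$$U_1=w=\partial_\xi w=0\quad\text{on }\xi=0 .$$

There is no condition on $U_3$, since at the scale of the wrinkles the plate is too soft to restrain it.

A *competitor for the curvature* $\kappa$ is a rooted pair on $\mathbb R\times(0,1)$ such that $w$ and $\boldsymbol\phi=\mathbf U-\kappa(-x_1\xi,x_1^2/2)$ are $T$-periodic in $x_1$, for some $T>0$. Define

$$g(\kappa)=\inf\{T^{-1}J_1(\mathbf U,w;S_T):\ (\mathbf U,w)\text{ is a competitor for }\kappa\},\tag{6.1}$$

$$g_0(\kappa)=\tfrac{\mathsf E}6\kappa^2,\qquad g_\Lambda(\kappa)=\Lambda^{-2}g(\Lambda\kappa),\qquad g_\infty(\kappa)=\tfrac{\mathsf E}6\kappa_-^2 .$$

Since $J_1(\Lambda\mathbf U,\Lambda w;S)=\Lambda^2J_\Lambda(\mathbf U,w;S)$, the function $g_\Lambda$ is given by (6.1) with $J_\Lambda$ in place of $J_1$.

For $N\ge2$, fix a smooth $\rho_N(\xi)$ supported in $[1/N,1]$ with

$$0\le\rho_N\le\frac2{\xi^2\log N},\qquad\int_0^1\xi\rho_N\,d\xi=1 .$$

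Set $\ell_N(\mathbf U;S)=-\int_S\rho_N\,\partial_1U_1$. Write $\partial_1U_1$ as the axial strain minus $\frac\Lambda2(\partial_1w)^2$, and apply Hardy's inequality to $\partial_1w$. For every rooted pair this gives

$$|\ell_N(\mathbf U;S_T)|\le CN^{3/2}\big(TJ_\Lambda(\mathbf U,w;S_T)\big)^{1/2}+\frac{C\Lambda}{\log N}J_\Lambda(\mathbf U,w;S_T).\tag{6.2}$$

**Lemma 6.1.** *The function $g$ is convex and $0\le g\le g_0$. We have $g(\kappa)=g_0(\kappa)$ if and only if*

$$\kappa\le\kappa_c:=\inf\frac{\int_{S_T}Q_2(\nabla^2w)}{12\,\mathsf E\int_{S_T}\xi\,(\partial_1w)^2}\in(0,\infty),$$

*where the infimum is over all $T$ and all $T$-periodic $w$ with $w=\partial_\xi w=0$ on $\xi=0$. As $\kappa\to+\infty$,*

$$c\,\kappa\log\kappa\le g(\kappa)=o(\kappa^2).$$

*In particular $g_\Lambda^*$ is finite for $\Lambda<\infty$, and $g_\Lambda\to g_\infty$ pointwise as $\Lambda\to\infty$.*

*Proof.* The field $\mathbf U^0=\kappa(-x_1\xi,\ (x_1^2+\nu\xi^2)/2)$ has stress $-\mathsf E\kappa\xi\,\mathbf e_1\otimes\mathbf e_1$. Let $\langle\cdot\rangle$ denote the mean over a period. For periodic $\boldsymbol\phi$, the mean energy of $(\mathbf U^0+\boldsymbol\phi,w)$ is

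$$g_0(\kappa)+\big\langle\tfrac1{24}Q_2(\nabla^2w)-\tfrac{\mathsf E\kappa}2\xi(\partial_1w)^2\big\rangle+\big\langle\tfrac12Q_2(\mathbf E\boldsymbol\phi+\tfrac12\nabla w\otimes\nabla w)\big\rangle .$$

Thus $g\le g_0$, with equality for $\kappa\le\kappa_c$. For $\kappa>\kappa_c$, take $\boldsymbol\phi=\mathbf 0$ and a small multiple of a $w$ that makes the second term negative. Poincaré's inequality for $\partial_1w$ gives $\kappa_c>0$.

For convexity, let $\kappa=\theta\kappa_1+(1-\theta)\kappa_2$, and take competitors for $\kappa_i$ with periodic parts $(\boldsymbol\phi_i,w_i)$. For large $T$, let $\psi$ be $T$-periodic with $\psi''=\kappa_1-\kappa$ on $(0,\theta T)$ and $\psi''=\kappa_2-\kappa$ on $(\theta T,T)$. Let $\chi_i$ be cut-offs for these two intervals, with transition layers of unit length. The periodic parts

$$\boldsymbol\phi=(-\xi\psi',\psi)+\chi_1\boldsymbol\phi_1+\chi_2\boldsymbol\phi_2,\qquad w=\chi_1w_1+\chi_2w_2$$

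define a competitor for $\kappa$. Its mean energy is the convex combination of the two given ones, up to $O(1/T)$.

A competitor has $\ell_N(\mathbf U;S_T)=\kappa T$. Hence (6.2) with $N=\kappa^{1/6}$ gives $g(\kappa)\ge c\kappa\log\kappa$ for large $\kappa$.

Finally, take $A\in C_c^\infty(0,1)$, $\lambda>0$, and

$$w=2\lambda\sqrt\kappa\,A(\xi)\sin(x_1/\lambda),\qquad\boldsymbol\phi=-\tfrac12\lambda\kappa A(\xi)^2\sin(2x_1/\lambda)\,\mathbf e_1 .$$

The membrane strain is $\kappa[(A^2-\xi)\mathbf e_1\otimes\mathbf e_1+O(\lambda)]$, and the bending energy is $O(\kappa)$ for fixed $\lambda$. Divide by $\kappa^2$ and let, in this order, $\kappa\to\infty$, $\lambda\to0$, and $A^2\to\xi$ in $L^2$. This shows $g(\kappa)=o(\kappa^2)$. ∎

The next lemma removes the periodicity assumption.

**Lemma 6.2.** *Let $\Lambda,M_0\in(0,\infty)$. For every sufficiently large $N$ and every $\eta>0$, there is $T$ such that all rooted pairs on $S_T$ and all $|M|\le M_0$ satisfy*

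$$J_\Lambda(\mathbf U,w;S_T)\ge M\ell_N(\mathbf U;S_T)-T\big(g_\Lambda^*(M)+\eta\big).$$

*Proof.* Constants may depend on $N,\Lambda,M_0$. For large $N$, (6.2) gives, on every subrectangle $S$ of full height,

$$|M\ell_N(\mathbf U;S)|\le\tfrac12J_\Lambda(\mathbf U,w;S)+C_1|S|.\tag{6.3}$$

Since $g^*_\Lambda\ge0$, we may assume $J_\Lambda(\mathbf U,w;S_T)\le2C_1T$.

Within distance $T^{2/3}$ of each end, choose a unit square $Z_\pm$ with energy at most $CT^{1/3}$. The root conditions give $\|w\|^2_{H^2(Z_\pm)}\le CT^{1/3}$, and hence $\|\mathbf E\mathbf U\|^2_{L^2(Z_\pm)}\le CT^{2/3}$. By the Korn and trace inequalities, there are rigid displacements $\mathbf r_\pm=(-\theta_\pm\xi,\ \theta_\pm x_1+c_\pm)$ with $\|\mathbf U-\mathbf r_\pm\|_{H^1(Z_\pm)}^2\le CT^{2/3}$.

Keep $(\mathbf U,w)$ on the part $S'$ between the two squares. Use a cut-off across $Z_\pm$ to pass to $(\mathbf r_\pm,0)$, and keep these values up to the ends. The new rooted pair satisfies

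$$J_\Lambda(\tilde{\mathbf U},\tilde w;S_T)\le J_\Lambda(\mathbf U,w;S')+CT^{2/3},$$

$$\theta_+-\theta_-=\ell_N(\tilde{\mathbf U};S_T)=\ell_N(\mathbf U;S')+O(T^{1/3}).$$

Put $\kappa=(\theta_+-\theta_-)/T$. Subtract a rigid displacement $(-\theta\xi,\theta x_1)$, with $\theta$ chosen so that the vertical component of $\boldsymbol\phi$ agrees at the two ends. The pair then extends to a competitor for $\kappa$. Therefore

$$J_\Lambda(\tilde{\mathbf U},\tilde w;S_T)\ge Tg_\Lambda(\kappa)\ge M(\theta_+-\theta_-)-Tg^*_\Lambda(M).$$

On $S_T\setminus S'$, (6.3) gives $J_\Lambda-M\ell_N\ge-CT^{2/3}$. Adding the two estimates proves the claim with $\eta=CT^{-1/3}$. ∎

For $\Lambda\in[0,\infty]$ we define

$$\Psi_\Lambda(k)=\sup_{M\in C^\infty(\overline I)}\int_IkM''-g_\Lambda^*(M).\tag{6.4}$$

If $k\in C_c^\infty(I)$, then $\Psi_\Lambda(k)=\int_Ig_\Lambda(k'')$. To see this, use Fenchel's inequality and mollify a bounded selection of $\partial g_\Lambda(k'')$.

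In general, (6.4) is the usual lower semicontinuous extension of this integral [4], with $k$ extended by zero. For $\Lambda<\infty$ it requires $k''\in L^1$. For $\Lambda=\infty$, the measure $k''$ may have a positive singular part at no cost. The proofs use only (6.4) and the smooth case.

### 6.2 The Tension Field

Define

$$\Psi_{\rm tf}(k)=\sup\Big\{\ell(k,\Phi)-\frac1{2\mathsf E}\int_D(\partial_{\xi\xi}\Phi)^2:\ \Phi\in\mathcal T\text{ convex}\Big\}.\tag{6.5}$$

Convexity of $\Phi$ means that the stress $\boldsymbol\Sigma_\Phi$ is nowhere compressive.

Let $\mathcal D=C_c^\infty(I\times(0,\infty))$. For a symmetric matrix field $\mathbf m$ with entries in $\mathcal D$, two integrations in $\xi$ give a unique $\mathbf V$ vanishing on $\xi=0$ such that

$$\mathbf E\mathbf V+\mathbf m=\operatorname{diag}(\mathcal L\mathbf m,0).\tag{6.6}$$

Here

$$\mathcal L\mathbf m=\int_0^\xi(\xi-\xi')\big(\partial_{\xi\xi}m_{11}-2\partial_{1\xi}m_{13}+\partial_{11}m_{33}\big)(x_1,\xi')\,d\xi'.$$

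If $\mathbf m=\mathbf m[w]:=\frac12\nabla w\otimes\nabla w$, the expression in the second parentheses is $-\det\nabla^2w$.

**Lemma 6.3.** *For $k\in C_c^\infty(I)$,*

$$\inf_{w\in\mathcal D}\frac{\mathsf E}2\int_D\big(\mathcal L\mathbf m[w]-\xi k''\big)^2\le\Psi_{\rm tf}(k).$$

*For continuous $k$, we have $\Psi_{\rm tf}(k)=0$ if and only if $k\ge0$.*

*Proof.* Let $w,A\in\mathcal D$, let $\mathbf q\in\mathbb R^2$ have $q_3\ne0$, and put $\varphi=q_1x_1+q_3\xi$. Define $w_n=w+\frac2nA\sin(n\varphi)$.

Both $\mathbf m[w_n]$ and $\det\nabla^2w_n$ are trigonometric polynomials in $n\varphi$ with coefficients in $\mathcal D$. The nonoscillating term of $\mathbf m[w_n]$ is

$$\mathbf m[w]+A^2\mathbf q\otimes\mathbf q+n^{-2}\nabla A\otimes\nabla A .$$

Since $\det(\mathbf q\otimes\mathbf q)=0$, the coefficients of $\det\nabla^2w_n$ are $O(n)$ in $C^2$. Two integrations by parts in $\xi$ show that the oscillating terms contribute $O(1/n)$ to $\mathcal L\mathbf m[w_n]$. Hence

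$$\mathcal L\mathbf m[w_n]\to\mathcal L\mathbf m[w]+\mathcal L(A^2\mathbf q\otimes\mathbf q)\quad\text{uniformly on }D .$$

We iterate this step and treat $q_3=0$ by continuity. It follows that the $L^2$ closure of $\{\mathcal L\mathbf m[w]\}$ contains the convex cone $\mathcal C$ generated by all the functions $\mathcal L(A^2\mathbf q\otimes\mathbf q)$. Projection onto a closed convex cone in $L^2(D)$ gives

$$\inf_{f\in\mathcal C}\frac{\mathsf E}2\int_D(f-\xi k'')^2=\sup\Big\{\int_D-\xi k''\sigma-\frac{\sigma^2}{2\mathsf E}:\ \int_D\sigma f\ge0\ \text{ for all }f\in\mathcal C\Big\}.$$

Extend such a $\sigma$ by zero for $\xi>1$, and set $\Phi=\int_\xi^\infty(\xi'-\xi)\sigma\,d\xi'$. Fubini's theorem gives $\int_D\sigma\,\mathcal L\mathbf m=\langle\boldsymbol\Sigma_\Phi,\mathbf m\rangle$ in the sense of distributions. So the constraint on $\sigma$ says that $\Phi$ is convex on $I\times(0,\infty)$.

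For $\lambda<1$, mollifications of $\Phi(\lambda x_1,\xi+1-\lambda)$ at a small scale are convex elements of $\mathcal T$. Their second $\xi$-derivatives approximate $\sigma$ in $L^2$ as $\lambda\uparrow1$. For $\Phi\in\mathcal T$ we have $-\int_D\xi k''\partial_{\xi\xi}\Phi=\ell(k,\Phi)$. This proves the first claim.

If $k\ge0$, then $\ell(k,\Phi)\le0$ for all convex $\Phi$, so $\Psi_{\rm tf}(k)=0$. Otherwise choose a smooth convex $f$ whose second derivative is nonzero and supported in $\{k<0\}$. Choose a smooth convex $P$ vanishing on $(-\infty,0]$, with $P'(\frac12)>0$. For small $t>0$, the function $\Phi=P(\frac12+tf(x_1)-\xi)$ is convex, belongs to $\mathcal T$, and satisfies

$$\ell(k,\Phi)=-tP'(\tfrac12)\int_Ikf''+O(t^2)>0 .$$

A small multiple of $\Phi$ shows that $\Psi_{\rm tf}(k)>0$. ∎

### 6.3 The Γ-convergence Theorem

Let $\Psi$ be $\Psi_0,\Psi_\Lambda,\Psi_\infty,\Psi_{\rm tf}$ in regimes I, II, III, IV, respectively. On $\mathcal A$, set

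$$\mathcal W(\mathbf z,v)=J_\gamma(\mathbf z,v;\omega)+\beta\,\Psi(v(\cdot,0)).$$

**Theorem 6.4.** *Assume* (3.1) *and any one of the regimes I–IV. Then admissible sequences of bounded energy have subsequences converging to an element of $\mathcal A$, and $\mathcal W_\varepsilon$ Γ-converges to $\mathcal W$ in the following sense.*

*(a) (Liminf inequality) If $\mathbf y_\varepsilon$ are admissible and $\mathbf y_\varepsilon\to(\mathbf z,v)\in\mathcal A$, then*

$$\liminf\mathcal W_\varepsilon(\mathbf y_\varepsilon)\ge\mathcal W(\mathbf z,v).$$

*(b) (Existence of a recovery sequence) For every $(\mathbf z,v)\in\mathcal A$ there are admissible $\mathbf y_\varepsilon\to(\mathbf z,v)$ with*

$$\lim\mathcal W_\varepsilon(\mathbf y_\varepsilon)=\mathcal W(\mathbf z,v).$$

*Proof.* Compactness is contained in Lemma 4.2.

**(a) Liminf inequality.** We may assume that the energies are bounded and that $\check G_{11}\rightharpoonup\bar G$. By Lemma 4.2, it remains to prove $\liminf\check{\mathcal W}_\varepsilon\ge\beta\Psi(k)$.

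*Regimes I, III and IV.* Suppose that $\Phi\in\mathcal T$ satisfies

$$\liminf\int_{\check\Omega}\chi_\varepsilon\boldsymbol\Sigma_\Phi\cdot\mathbf m\ge0.\tag{6.7}$$

Then (4.1) and Lemma 5.1 give $\ell(k,\Phi)\le\int_{\check\Omega}\bar G\,\partial_{\xi\xi}\Phi$. By Lemma 4.3,

$$\liminf\check{\mathcal W}_\varepsilon\ge\beta\Big(\ell(k,\Phi)-\frac1{2\mathsf E}\int_D(\partial_{\xi\xi}\Phi)^2\Big).\tag{6.8}$$

Condition (6.7) holds for every convex $\Phi$, because $\mathbf m$ is positive semidefinite. This settles regime IV.

By (5.2), condition (6.7) holds for every $\Phi$ in regime I, and whenever $\partial_{\xi\xi}\Phi\ge0$ in regime III. Choose $\Phi\in\mathcal T$ with $\partial_{\xi\xi}\Phi=-3\xi M(x_1)$, where $M\le0$ in regime III. Then $\Phi(\cdot,0)=-M$, and the bracket in (6.8) equals $\int_IkM''-\frac3{2\mathsf E}M^2$. Now $g_0^*(M)=\frac3{2\mathsf E}M^2$, while $g_\infty^*$ equals $g_0^*$ for $M\le0$ and is infinite otherwise. Taking the supremum over $M$ settles regimes I and III.

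*Regime II.* Fix $M\in C^\infty(\overline I)$ and $\eta>0$. Take $N$ and $T$ from Lemma 6.2 with $M_0>\max|M|$. Define

$$\kappa_\varepsilon(x_1)=-\iint\rho_N(\xi)\,\partial_1U_1\,d\zeta\,d\xi .$$

By Lemma 4.3, $\kappa_\varepsilon$ is bounded in $L^1(I)$. By (4.1) and (5.2), the entries $13$ and $33$ of $\mathbf E\mathbf U$ tend to zero in $L^1$. Lemma 5.1 with $\partial_{\xi\xi}\Phi=-M\rho_N$ therefore gives

$$\int_IM\kappa_\varepsilon\to\int_IkM''.\tag{6.9}$$

For measurable sets $Z\subset I$, (4.1) and (5.1) give, uniformly in $Z$,

$$\int_Z|\kappa_\varepsilon|\le C_N|Z|^{1/2}+\frac C{\log N}+o(1).\tag{6.10}$$

Divide $I$ into intervals $I_i$ of length $Ta$ and one shorter remainder. Let $C_i$ be the part of $\check\Omega$ over $I_i$, and let $\bar j_i$ be the mean of $j_\varepsilon$ on $I_i$. Set

$$e_i=\frac1a\int_{C_i}|\check{\mathbf G}|^2+\frac{|\mathbf H-\mathbf B|^2}{a\delta}+a^2|\partial_1\mathbf B|^2+|\partial_\xi\mathbf B|^2,$$

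$$o_i=\frac1a\int_{I_i}|\mathbf B(x_1,0)|^2+\frac{\varepsilon^2}{a^4}|j_\varepsilon-\bar j_i|^2 .$$

Lemmata 4.3 and 5.2 give $a\sum e_i\lesssim1$. Moreover $\sum\int_{I_i}|j_\varepsilon-\bar j_i|^2\lesssim Ta\|j_\varepsilon\|_{H^{1/2}}^2$. Hence Lemmata 5.1 and 5.2, with (5.3), give $a\sum o_i\to0$.

Fix $K>0$. Call $i$ *good* if $e_i\le K$ and $o_i\le(a\sum_lo_l)^{1/2}$. Let $Z$ be the union of the other intervals and the remainder. Then $|Z|\le CT/K+o(1)$.

Let $M_i$ be the value of $M$ at the midpoint of $I_i$. We claim that, uniformly over good $i$,

$$\frac1{(a\delta)^2}\int_{C_i\cap\{\xi>\varepsilon/a\}}W(\nabla\mathbf y)\ge M_i\int_{I_i}\kappa_\varepsilon-Ta\big(g_\Lambda^*(M_i)+\eta\big)-o(a).\tag{6.11}$$

It suffices to prove this along a subsequence of an arbitrary sequence of good cells, and we may assume that $M_i$ converges. Magnify the physical cell and its deformation by $1/a$. We obtain a plate over $S_T$ of thickness $\tau=b/a$, with normal $\mathbf e_2$. Put $\delta'=\Lambda_\varepsilon\tau$, so that

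$$\tau\delta'=a\delta,\qquad\delta'/\tau\to\Lambda,\qquad\delta'\approx\sqrt{a\delta}.$$

The bounds on $e_i$ and $o_i$ allow us to apply Lemma 4.1, with axes relabeled and $\mathbf F=\mathbf I+\sqrt{a\delta}\,\mathbf B$. Call the limit $(\mathbf U^\circ,w)$.

Since $o_i\to0$, the limit rotation $\mathbf A$ has zero trace on $\xi=0$. Thus its constant in-plane entry vanishes, and $\nabla w=\mathbf 0$ on $\xi=0$.

The junction mean of the scaled axial displacement is $\varepsilon j_\varepsilon/a^2$. Its oscillation tends to zero in $L^2(0,T)$, again because $o_i\to0$. The rigid displacement subtracted in Lemma 4.1 changes this mean only by a constant. The junction shrinks to $\xi=0$, so weak convergence in $H^1$ shows that $U_1^\circ$ is constant on $\xi=0$.

After subtracting constants, $(\mathbf U^\circ,w)$ is therefore rooted. Weak convergence also gives $a^{-1}\int_{I_i}\kappa_\varepsilon\to\ell_N(\mathbf U^\circ;S_T)$. The lower bound of Lemma 4.1 and Lemma 6.2 now prove (6.11).

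Sum (6.11) over the good cells. We use (6.9), (6.10), the uniform continuity of $M$, and the fact that $g_\Lambda^*$ is continuous and nonnegative. This gives

$$\beta^{-1}\liminf\check{\mathcal W}_\varepsilon\ge\int_I\big(kM''-g_\Lambda^*(M)\big)-2L\eta-M_0\Big(C_N\sqrt{CT/K}+\frac C{\log N}\Big).$$

Let $K\to\infty$, then $\eta\to0$, then $N\to\infty$. Finally take the supremum over $M$.

**(b) Existence of a recovery sequence.**

*Step 1: reduction to smooth fields.* Extend $v$ by zero for $|x_1|>L$. For $\lambda<1$, set $v_\lambda=\lambda^2v(x_1/\lambda,x_2)$, with trace $k_\lambda$. For $|t|\le(1-\lambda)L$ we have

$$\Psi(k_\lambda(\cdot-t))\le\lambda\Psi(k).$$

Indeed, in (6.4) or (6.5), restrict a test function to $t+\lambda I$ and change variables. The discarded part of the penalty term is nonnegative.

Since $\Psi$ is a supremum of affine functionals, the same bound holds after mollifying $v_\lambda$ in $x_1$. The trace now lies in $C_c^\infty(I)$. A further smoothing in $x_2$ changes the trace by an arbitrarily small amount in $H^2(I)$. On $C_c^\infty(I)$, the functional $\Psi$ is continuous in that norm, since it is convex and $0\le\Psi\le\Psi_0$.

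The functional $J_\gamma$ is strongly continuous on $H^1\times H^2$. By a diagonal argument and (a), it thus suffices to treat smooth $(\mathbf z,v)$ for which $\mathbf z+sx_1\mathbf e_1$ and $v$ vanish near the ends. We need only reach $\mathcal W(\mathbf z,v)$ up to an arbitrarily small error.

*Step 2: the plate.* Let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Let $\psi_\varepsilon(x_1)$ be smooth functions, chosen later, which vanish near $\pm L$ and satisfy $|\psi_\varepsilon^{(i)}|\lesssim a^{-i}$ for $0\le i\le3$. On all of $\Omega_\varepsilon$, set

$$v_\varepsilon=v+a^2\chi_0(x_2/a)\psi_\varepsilon(x_1),\qquad\mathbf y^0=\mathbf x+\big(\varepsilon\delta\mathbf z-\delta(x_3-\tfrac\varepsilon2)\nabla v_\varepsilon,\ \delta v_\varepsilon\big).$$

Then $v_\varepsilon\to v$ in $C^1$. The Hessians are bounded and converge almost everywhere.

In the plate take $\mathbf y=\mathbf y^0+\varepsilon^2\delta\,\mathbf d(x_1,x_2,\frac{x_3}\varepsilon-\frac12)$, with $\mathbf d$ smooth and zero near the ends and near $x_2=0$. The Green strain divided by $\varepsilon\delta$ is bounded and converges almost everywhere. Its limit has in-plane block $\mathbf E\mathbf z+\frac\gamma2\nabla v\otimes\nabla v-\zeta\nabla^2v$ and last column

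$$\big(\tfrac12\partial_\zeta d_1,\ \tfrac12\partial_\zeta d_2,\ \partial_\zeta d_3+\tfrac\gamma2|\nabla v|^2\big).$$

The fields $\partial_\zeta\mathbf d$ are dense in $L^2$. Hence $\lim\hat{\mathcal W}_\varepsilon$ can be made arbitrarily close to $J_\gamma(\mathbf z,v;\omega)$.

*Step 3: from the mid-surface of the blade to the blade.* Let $\mathbf r^0(x_1,x_3)=\mathbf y^0(x_1,0,x_3)$ and $\mathbf r=\mathbf r^0+\mathbf p$. We take $\mathbf p$ smooth and zero near the ends and for $x_3\le ca$, with $c>0$ fixed. Assume that, uniformly,

$$\begin{gathered}\nabla\mathbf p\to\mathbf 0,\qquad b|\nabla^2\mathbf p|\lesssim a\delta,\\ \nabla\mathbf r^T\nabla\mathbf r=\mathbf I+2a\delta(\mathbf S+o(1)),\qquad b\nabla^2p_2=a\delta(\mathbf K+o(1)).\end{gathered}\tag{6.12}$$

Here $\mathbf S,\mathbf K$ are smooth fields, depending on $\varepsilon$, with $|\mathbf S|+|\mathbf K|+a|\nabla\mathbf S|+a|\nabla\mathbf K|\lesssim1$. These gradients are in the physical variables $(x_1,x_3)$.

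Let $\mathbf n^0$ and $\mathbf n$ be the unit normals to $\mathbf r^0$ and $\mathbf r$ that are close to $\mathbf e_2$. In the blade, $v_\varepsilon-v$ does not depend on $x_2$. Direct differentiation gives $|\nabla^2\mathbf r^0|\lesssim\delta$ and, for $\alpha\in\{1,3\}$,

$$\partial_\alpha\mathbf y^0=\partial_\alpha\mathbf r^0+O(b\delta),\qquad\partial_2\mathbf y^0=\mathbf n^0-a\delta\,\xi\,\mathbf c+o(a\delta),$$

where $\mathbf c=(2\partial_{12}v,\partial_{22}v,0)(x_1,0)$. Take $\theta\in C_c^\infty(D;[0,1])$, and define in the blade

$$\mathbf y=\mathbf y^0+\mathbf p+x_2(\mathbf n-\mathbf n^0)+ab\delta\,\theta(x_1,\xi)\int_0^\zeta\Big(\xi\mathbf c-\frac\nu{1-\nu}\operatorname{tr}(\mathbf S-\zeta'\mathbf K)\,\mathbf e_2\Big)d\zeta'.$$

For small $\varepsilon$, both definitions of $\mathbf y$ reduce to $\mathbf y^0$ in the junction and near the ends. Hence $\mathbf y$ is admissible, and $\mathbf y\to(\mathbf z,v)$.

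Since $b\ll a$, we have $\partial_\alpha\mathbf y=\partial_\alpha\mathbf r+x_2\partial_\alpha\mathbf n+o(a\delta)$. Where $\theta=1$,

$$\partial_2\mathbf y=\mathbf n-a\delta\frac\nu{1-\nu}\operatorname{tr}(\mathbf S-\zeta\mathbf K)\,\mathbf e_2+o(a\delta).$$

We also have $\partial_\alpha\mathbf r\cdot\partial_{\alpha'}\mathbf n=-\partial_{\alpha\alpha'}\mathbf r\cdot\mathbf n$. The Green strain divided by $a\delta$ is therefore bounded. Where $\theta=1$, it equals the $Q$-optimal completion of $\mathbf S-\zeta\mathbf K$, up to $o(1)$. Taking $\{\theta\neq1\}$ of small measure, we obtain, up to an arbitrarily small error,

$$\limsup\check{\mathcal W}_\varepsilon\le\beta\limsup\int_D\tfrac12Q_2(\mathbf S)+\tfrac1{24}Q_2(\mathbf K)\,dx_1\,d\xi.\tag{6.13}$$

*Step 4: regimes I, II and III.* Let $\Lambda=\lim\Lambda_\varepsilon\in[0,\infty]$ and $\eta>0$. For every $\kappa$ there is a competitor with

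$$\Big\langle\tfrac12Q_2\big(\mathbf E\mathbf U+\tfrac12\nabla w\otimes\nabla w\big)+\tfrac1{24\Lambda}Q_2(\nabla^2w)\Big\rangle<g_\Lambda(\kappa)+\eta.\tag{6.14}$$

The last term on the left is omitted if $\Lambda\in\{0,\infty\}$. For $\Lambda=0$, take $(\mathbf U^0,0)$. For $0<\Lambda<\infty$, take a nearly optimal competitor for $J_\Lambda$ and multiply its deflection by $\sqrt\Lambda$. For $\Lambda=\infty$, do the same with a large finite value of $\Lambda$, using Lemma 6.1.

Mollify in $x_1$, and write the periodic part of $\mathbf U$ as $(-\xi\psi',\psi)+\boldsymbol\phi^0$, where $\psi$ is its vertical trace on $\xi=0$. Then $\boldsymbol\phi^0$ has zero trace there. By density, we may assume that $\boldsymbol\phi^0$ and $w$ are smooth and vanish near $\xi=0$.

Partition $I$ into finitely many intervals on which $|k''-\kappa_j|\le\eta$. Choose $(\psi_j,\boldsymbol\phi_j^0,w_j)$ as above for each $\kappa_j$. Take cut-offs $0\le\chi_j\le1$ compactly supported in these intervals. With the periodic functions evaluated at $(x_1/a,x_3/a)$, set

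$$\psi_\varepsilon=\sum\chi_j\psi_j,\qquad(p_1,p_3)=a^2\delta\sum\chi_j\boldsymbol\phi^0_j,\qquad p_2=a\sqrt{a\delta}\sum\chi_jw_j .$$

The displacement gradient of $\mathbf r^0$ is $O(\delta)$, and $\nabla\mathbf p=O(\sqrt{a\delta})$. Their product is $o(a\delta)$. Hence (6.12) holds with

$$\mathbf S=-\xi\Big(k''+\sum\chi_j\psi_j''\Big)\mathbf e_1\otimes\mathbf e_1+\sum\Big(\chi_j\mathbf E\boldsymbol\phi_j^0+\tfrac12\chi_j^2\,\nabla w_j\otimes\nabla w_j\Big),$$

$$\mathbf K=\Lambda^{-1/2}\sum\chi_j\nabla^2w_j\quad\text{in regime II},\qquad\mathbf K=\mathbf 0\quad\text{in regimes I and III}.$$

Use periodic averaging in (6.13). Let the cut-offs increase to the characteristic functions of their intervals, and then let $\eta\to0$. By (6.14), the resulting bound is $\beta\int_Ig_\Lambda(k'')=\beta\Psi(k)$.

*Step 5: regime IV.* Take $\psi_\varepsilon=0$ and $w,f\in\mathcal D$. Let $\mathbf V$ solve (6.6) with $\mathbf m=\mathbf m[w]$. Evaluating these functions at $(x_1,x_3/a)$, define

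$$p_1=a\delta V_1,\qquad p_2=\sqrt{a\delta}\,w,$$

$$p_3=\int_0^{x_3}\Big(\sqrt{1-(\partial_3p_2)^2-2\,\partial_3p_2\,\partial_3r^0_2}-1+a\delta f\Big)dx_3'.$$

The slope $\partial_3p_2$ is of order $\vartheta=\sqrt{\delta/a}\to0$, and $\partial_3r_2^0=O(\delta)$. Expanding the square root, and using $\partial_\xi V_3=-\frac12(\partial_\xi w)^2$, we obtain

$$\partial_1p_3=\delta\,\partial_1V_3+O(a\vartheta^4+a\vartheta\delta+a^2\delta).$$

By (5.3), $a\vartheta^4=\delta\vartheta^2=\delta^2/a=o(a\delta)$. It follows that

$$\begin{aligned}|\partial_1\mathbf r|^2&=1+2a\delta\big(-\xi k''+\partial_1V_1+\tfrac12(\partial_1w)^2\big)+o(a\delta),\\ \partial_1\mathbf r\cdot\partial_3\mathbf r&=\delta\big(\partial_\xi V_1+\partial_1V_3+\partial_1w\,\partial_\xi w\big)+o(a\delta),\\ |\partial_3\mathbf r|^2&=1+2a\delta f+o(a\delta).\end{aligned}$$

The bracket in the second line vanishes by (6.6). Moreover,

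$$b|\nabla^2\mathbf p|\lesssim\frac{b\vartheta}a=\frac{a\delta}{\sqrt{a^2\Lambda_\varepsilon}}=o(a\delta).$$

Thus (6.12) holds with $\mathbf K=\mathbf 0$ and $\mathbf S=\operatorname{diag}(\mathcal L\mathbf m[w]-\xi k'',\ f)$. Let $f$ approach $-\nu S_{11}$ in $L^2(D)$. Then the right-hand side of (6.13) approaches

$$\beta\,\frac{\mathsf E}2\int_D(\mathcal L\mathbf m[w]-\xi k'')^2 .$$

Lemma 6.3 completes the proof. ∎

**Remark 6.5.** The lower bound with $\Psi_{\rm tf}$ uses no assumption on $\Lambda_\varepsilon$. The upper bound with $\Psi_\infty$ uses only $\Lambda_\varepsilon\to\infty$. In the open case $a^2\Lambda_\varepsilon\approx1$, every Γ-limit therefore lies between the functionals of regimes IV and III.

**Remark 6.6.** For $\delta=\varepsilon^d$ with $d\ge1$, the transitions occur at $h=(6-d)/9$ and $h=(6-d)/11$. When $1<d<6$, the plate is geometrically linear in the limit, yet a sufficiently slender stiffener is not.

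## 7. Convergence of Minima and Minimizers

Let a vertical body force $\varepsilon^2\delta f(x_1,x_2)$, with $f\in L^2(\omega)$, act on the plate. The scaled total energies are

$$\mathcal F_\varepsilon(\mathbf y)=\mathcal W_\varepsilon(\mathbf y)-\int_{\omega\times(-\frac12,\frac12)}f\,\hat u_3,\qquad\mathcal F(\mathbf z,v)=\mathcal W(\mathbf z,v)-\int_\omega fv .$$

**Theorem 7.1.** *In each of the regimes I–IV, $\inf\mathcal F_\varepsilon\to\min_{\mathcal A}\mathcal F$. If $\mathcal F_\varepsilon(\mathbf y_\varepsilon)-\inf\mathcal F_\varepsilon\to0$, then a subsequence of $\mathbf y_\varepsilon$ converges to a minimizer of $\mathcal F$.*

*Proof.* Lemma 4.2 gives $\mathcal F_\varepsilon\ge\mathcal W_\varepsilon-C\sqrt{\mathcal W_\varepsilon}$. A recovery sequence for $(-sx_1\mathbf e_1,0)$ bounds the infima from above. Almost minimizers therefore have bounded stored energy. The load term is continuous for the $L^2$ convergence of $\hat{\mathbf u}_\varepsilon$, so both claims follow from Theorem 6.4. ∎

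We close with buckling under end shortening. We take $\nu=0$, so that the flat state is explicit.

**Corollary 7.2.** *Let $\nu=0$, $\gamma=1$ and $f=0$. In regimes I, III and IV, the flat state $(-sx_1\mathbf e_1,0)$ minimizes $\mathcal F$ if and only if*

$$s\le s_c:=\inf_{v\ne0}\frac{\frac1{12}\int_\omega|\nabla^2v|^2+\frac{2\beta}{\mathsf E}\Psi(k)}{\int_\omega(\partial_1v)^2},$$

*where $v\in H^2(\omega)$ is clamped at both ends. In regimes I and III, $s_c>\pi^2/(12L^2)$. In regime IV, for every $\beta$,*

$$s_c=\frac{\pi^2}{12L^2},$$

*which is the value for the plate without a stiffener.*

*Proof.* Write $\mathbf z=-sx_1\mathbf e_1+\boldsymbol\phi$. The excess of $\mathcal F$ over its value at the flat state is

$$\frac{\mathsf E}2\int_\omega\Big(\big|\mathbf E\boldsymbol\phi+\tfrac12\nabla v\otimes\nabla v\big|^2+\tfrac1{12}|\nabla^2v|^2-s(\partial_1v)^2\Big)+\beta\Psi(k).$$

In these three regimes $\Psi$ is positively homogeneous of degree two. This gives the formula for $s_c$; for necessity, take $\boldsymbol\phi=\mathbf 0$ and $v$ small. The infimum is attained, by compactness and lower semicontinuity.

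The buckling inequality for a clamped column gives $\int_\omega|\nabla^2v|^2\ge(\pi/L)^2\int_\omega(\partial_1v)^2$. Equality holds only for multiples of $v_0=1+\cos(\pi x_1/L)$. Both $\Psi_0$ and $\Psi_\infty$ are positive on every nonzero multiple of $v_0$. On the other hand, $\Psi_{\rm tf}(v_0)=0$ by Lemma 6.3, since $v_0\ge0$. ∎

By Theorem 7.1, in regime IV the three-dimensional almost minimizers converge, along subsequences, to deflected states as soon as $s>\pi^2/(12L^2)$. The blade then gives no gain in the buckling load, although its nominal stiffness $\beta$ may be arbitrarily large.
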